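# Universality of mean-field self-organised criticality: frozen percolation and forest fires on graphs of high degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open each edge of a $D$-regular graph on $n$ vertices at rate $1/D$, and burn each cluster at rate $\lambda$ times its size. If burnt vertices are removed, this is frozen percolation. If they remain as singletons, it is the forest fire model. On the complete graph with $1/n\ll\lambda\ll1$, both processes are known to become critical at time $1$ and to stay critical. We prove that the same limits hold, in the same optimal range of $\lambda$, on the hypercube and on every sequence of expanders with $D\to\infty$, however slowly. They also hold on tori of growing dimension $d$ if in addition $\lambda\ge d^{-d/3}$, and on arbitrary regular graphs if $1/D\ll\lambda\ll1$. The limits are unchanged if clusters burn on reaching a threshold size. On expanders, they are unchanged for any rule which starts $o(n)$ fires at edge arrivals and prevents a giant cluster, even one that knows the future.

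## 1. Introduction

### 1.1. Frozen percolation and forest fires on a graph

Let $G=(V,E)$ be a finite simple $D$-regular graph with $n$ vertices, and let $\lambda\ge0$. All edges are closed at time $0$. A *cluster* is a connected component of the graph of open edges. The dynamics are driven by independent Poisson processes:

1. each edge *rings* at rate $1/D$, and then becomes open;
2. each vertex is *struck* at rate $\lambda$, and then its cluster *burns*.

The edges of a burning cluster are closed. In the *forest fire model* its vertices remain in the system. In *frozen percolation* they *die*, and later rings and strikes at dead vertices have no effect. Mechanism 2 is called *linear deletion*. An alternative, proposed by Aldous [3, Section 5.5], is *threshold deletion*: a cluster burns as soon as it has at least $S$ vertices.

On the complete graph, the cluster sizes of frozen percolation form, up to scaling, the multiplicative coalescent with linear deletion of Martin and Ráth [18]. Much of the interest in that process comes from the *self-organised criticality* of the two models, which drive themselves to a critical state without the tuning of any parameter. The complete graph is meant as a substitute for a high-dimensional graph in lattice models such as those of [3, 13]. This paper asks whether the substitution gives the right answer.

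### 1.2. The complete graph

In the following results $G=K_n$, edges ring at rate $1/n$, deletion is linear and $1/n\ll\lambda\ll1$. Write $m(t)=\min(1,1/t)$, and let $\mathrm{PGW}(c)$ be the Galton–Watson tree with Poisson$(c)$ offspring.

**Proposition 1.1** (Ráth [20]). *In frozen percolation the proportion of vertices alive at time $t$ tends to $m(t)$. The size of the cluster of a uniform alive vertex converges in law to $|\mathrm{PGW}(t\wedge1)|$.*

In the forest fire model, the *age* $a_t(v)$ is the time since $v$ last burnt, or $t$ if it has never burnt.

**Definition 1.2.** For a probability measure $\pi$ on $[0,\infty)$ with bounded support, let $\mathcal T^\pi$ be the following multitype Galton–Watson tree. The age of the root has law $\pi$. The ages of the children of a vertex of age $a$ form a Poisson process with intensity $(a\wedge a')\,\pi(da')$.

**Proposition 1.3** (Ráth and Tóth [22]; Crane, Ráth and Yeo [11]). *In the forest fire model the following hold.*

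1. *The proportion of isolated vertices tends in probability to a continuous function $v_1(t)$ with $v_1(0)=1$ and $v_1'=-v_1+\varphi$. Here $\varphi=0$ on $[0,1)$, and $\varphi$ is positive and locally Lipschitz on $[1,\infty)$.*
2. *The empirical distribution of ages tends in probability to a deterministic law $\pi_t$, which is weakly continuous in $t$.*
3. *The graph of open edges converges locally to $\mathcal T^{\pi_t}$. This tree is almost surely finite, and for $t\ge1$ we have $\mathbb P(|\mathcal T^{\pi_t}|\ge k)\sim c(t)k^{-1/2}$ with $c(t)>0$.*
4. *For $t\ge1$ there is $\theta_t\ge0$ with $\int\theta_t\,d\pi_t=1$ and $\theta_t(a)=\int(a\wedge a')\theta_t(a')\,\pi_t(da')$.*

### 1.3. Contributions of this paper

On other graphs the cluster sizes do not form a Markov process. The dynamics are not monotone, and for small $\lambda$ the fires are large enough to feel the geometry of the graph. Our results are the following.

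- **The limits do not depend on the graph.** Theorem 2.5 shows that the complete-graph limits of both models hold on the hypercube and on all expanders of diverging degree, throughout the range $1/n\ll\lambda\ll1$. It also covers high-dimensional tori and, for $\lambda\gg1/D$, all regular graphs.
- **The limits do not depend on the deletion rule.** The same theorem covers threshold deletion. Theorem 2.4 allows a general rule which starts few fires and keeps clusters below a size determined by the spectrum of $G$.

The proof has three stages. First, we count isolated vertices in two ways, forwards in time and conditionally on the history of the fires. This gives a closed equation for the distribution of ages in the neighbourhood of each vertex.

That equation has many solutions, including the one in which nothing burns. The second stage shows that the system is never supercritical. Earlier fires could in principle cut a supercritical system into pieces too small to burn. We exclude this by joining clusters through vertices which no fire can have reached.

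The third stage is a stability estimate. The linearised equation is degenerate at every time $t\ge1$, because the limit is critical. Testing it against the critical eigenfunction removes the degenerate term and leaves a convex term of second order. The one-sided bound from the second stage controls that term.

We do not treat the limit $\lambda\to0$ on $\mathbb Z^d$ with $d$ fixed, or the scaling limit of the largest clusters.

### 1.4. Related work

#### 1.4.1. Mean-field models of self-organised criticality

The closest earlier results are Propositions 1.1 and 1.3. Merle and Normand [19] proved the analogue of Proposition 1.1 for threshold deletion. Yeo [23] allowed an inhomogeneous initial graph with finitely many types. Ráth, Szőke and Yeo [21] recently described the fluctuations of frozen percolation around criticality. In all these works every pair of vertices is joined at the same rate. To our knowledge, these limits have not previously been established on the hypercube, on tori or on general expanders.

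#### 1.4.2. Trees and lattices

Aldous [3] constructed frozen percolation on the $3$-regular tree, and threshold deletion on the binary tree was studied in [7]. Planar lattices behave very differently from the complete graph [8, 17]. High-dimensional lattices are known to recover quickly from a single near-critical fire [1]. The existence of frozen percolation on $\mathbb Z^d$, $d\ge3$, with only infinite clusters freezing, is listed as open in [21].

#### 1.4.3. Sources of the methods

The conditional independence in Lemma 3.2 is due, on $K_n$, to Yeo and to Crane, Ráth and Yeo [11]. The covering argument in Lemma 4.2 follows the approach to mean-field approximation of Chatterjee and Dembo [9] and of Basak and Mukherjee [6]. Sprinkling with a union bound over partitions goes back to Ajtai, Komlós and Szemerédi [2]; see also [4]. Bounding distances through the spectrum is classical [5], as is the use of Chebyshev polynomials for this purpose [10]. Section 6 is in the spirit of the relative entropy method for weak–strong uniqueness [12].

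### 1.5. Plan of the paper

Section 2 states the results. Section 3 compares a general deletion rule with a random one. Sections 4, 5 and 6 carry out the three stages described above and prove Theorem 2.4. Section 7 deduces Theorem 2.5.

## 2. Main results

We consider a sequence of $D$-regular graphs with $D\to\infty$, and suppress its index. "With high probability" (w.h.p.) means with probability tending to $1$. Let $P$ be the transition matrix of simple random walk on $G$. For $f,g:V\to\mathbb R$ put
$$\langle f\rangle=\frac1n\sum_{v}f(v),\qquad\langle f,g\rangle=\langle fg\rangle,\qquad\|f\|^2=\langle f^2\rangle .$$
The operator $P$ is a self-adjoint contraction, and $\langle Pf\rangle=\langle f\rangle$. The *density* of $A\subseteq V$ is $\langle 1_A\rangle$. A *torus* is the nearest-neighbour graph on $(\mathbb Z/\ell\mathbb Z)^d$ with $\ell\ge2$. For $\ell=2$ this is the hypercube.

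**Definition 2.1** (Deletion rules). A *deletion rule* consists of a strike rate $\lambda\ge0$ and a random set of rings, called *incendiary*. At an incendiary ring the clusters of both endpoints burn, provided in frozen percolation that both endpoints are alive. The set of incendiary rings may depend on all rings and strikes, past and future, and on further randomness.

Linear deletion has no incendiary rings. Threshold deletion has $\lambda=0$, and a ring is incendiary if it would create a cluster of size at least $S$.

**Definition 2.2.** For $\gamma\in(0,1)$, let $\Pi_\gamma$ be the matrix of the spectral projection of $P$ onto $[1-\gamma,1]$, and let $N(\gamma)=\max_v\Pi_\gamma(v,v)$.

On a vertex-transitive graph, $N(\gamma)$ is the proportion of eigenvalues in $[1-\gamma,1]$.

**Definition 2.3.** Frozen percolation is *mean-field at time $t$* if the density of alive vertices tends in probability to $m(t)$ and, for every finite rooted tree $\tau$, the density of alive vertices whose rooted cluster is isomorphic to $\tau$ tends in probability to
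$$m(t)\,\mathbb P(\mathrm{PGW}(t\wedge1)\cong\tau).$$
The forest fire model is *mean-field at time $t$* if, for every $\tau$, the density of vertices whose rooted cluster is isomorphic to $\tau$ tends in probability to $\mathbb P(\mathcal T^{\pi_t}\cong\tau)$.

In both cases the limiting cluster is finite, and for $t\ge1$ its size has a tail of order $k^{-1/2}$.

**Theorem 2.4.** *Fix $T>1$ and consider either model. Suppose that $D\to\infty$, $\lambda\to0$, and that there are deterministic sequences $\delta\to0$ and $S$ such that*

1. *w.h.p. at most $\delta n$ rings in $[0,T]$ are incendiary;*
2. *the density of vertices in clusters larger than $S$, integrated over $[0,T]$, tends to $0$ in probability.*

*Suppose also that one of the following holds:*

- **(A)** *$S\,N(\gamma)\to0$ for some fixed $\gamma\in(0,1)$;*
- **(B)** *$G$ is a torus of dimension $d$, $S\,N(d^{-1.9})\to0$ and $\delta\le e^{-d/20}$.*

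*Then the process is mean-field at every time $t<T$.*

**Theorem 2.5.** *Let $D\to\infty$ and $S\to\infty$. Use either linear deletion with $\lambda=1/S$ or threshold deletion with threshold $S$. Then frozen percolation and the forest fire model are mean-field at all times in each of the following cases:*

- (a) *the second largest eigenvalue of $P$ is bounded away from $1$, and $S=o(n)$;*
- (b) *$G$ is the hypercube, and $S=o(n)$;*
- (c) *$G$ is a torus of dimension $d$ and any side length, $S=o(n)$ and $S\le d^{d/3}$;*
- (d) *$G$ is arbitrary, and $S=o(D)$.*

**Remark 2.6.**

1. For linear deletion, the upper bounds on $S$ in (a), (b) and (d) are optimal. If $\lambda n$ stays bounded, then with probability bounded below there is no strike before time $2$, and a positive density of vertices lie in clusters of diverging size. If $\lambda D$ stays bounded, the same happens on a disjoint union of copies of $K_{D+1}$.
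2. In (a) there is no relation between $D$ and $\lambda$, so one may let $n\to\infty$, then $\lambda\to0$, and only then $D\to\infty$. Likewise, in (c) the side length may be sent to infinity first.

In Sections 3–6 we work under the hypotheses of Theorem 2.4. We may assume that $0<\delta<1/2$, and that $\delta=e^{-d/20}$ in case (B). Constants $c,C$ may depend on $T$.

## 3. Ages and a change of measure

The aim of this section is to replace the given rule by one for which the open edges are conditionally independent. We also collect some standard tools.

Let $\mathbb P$ be the joint law of the rings, strikes and incendiary rings in $[0,T]$. Let $\mathbb Q$ be the law under which each ring is instead incendiary with probability $\delta$, independently.

**Lemma 3.1.** *If $\mathbb Q(\mathcal E)\le Ce^{-cn}$, then $\mathbb P(\mathcal E)\to0$. In case (B) it suffices that $\mathbb Q(\mathcal E)\le\exp(-ne^{-o(d)})$.*

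*Proof.* The number of rings is Poisson with mean $Tn/2$, so w.h.p. it is at most $Tn$. Given such a realisation of the rings and strikes, any particular set of at most $\delta n$ rings is the incendiary set with $\mathbb Q$-probability at least $\delta^{\delta n}(1-\delta)^{Tn}$. Hence
$$\mathbb P(\mathcal E)\le o(1)+\exp\big(Cn\delta\log(1/\delta)\big)\,\mathbb Q(\mathcal E).$$
Both statements follow, using $n\ge2^d$ for the second. ∎

In frozen percolation, set $a_t(v)=t$ for alive vertices. Regard dead vertices as isolated, with $a_t(v)=0$. In both models, an edge $uv$ is open at time $t$ exactly when it has rung during $(t-a_t(u)\wedge a_t(v),\,t]$. Define
$$M_t(u,v)=\big(a_t(u)\wedge a_t(v)\big)P(u,v).$$
This matrix is symmetric, with row sums and operator norm at most $t$. Let $\mathcal H_t$ be generated by the strikes and incendiary rings up to time $t$, together with the vertex sets which they burn.

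**Lemma 3.2.** *Under $\mathbb Q$, given $\mathcal H_t$, the edges $uv$ are open at time $t$ independently, with probabilities $1-\exp(-(1-\delta)M_t(u,v))$.*

*Proof.* Condition on all strikes and incendiary rings. The other rings form a Poisson process of rate $(1-\delta)/D$ per edge. Let $W_t$ be the set of pairs $(uv,s)$ with $s>t-a_t(u)\wedge a_t(v)$. We claim that, given the sets burnt up to time $t$, the restriction of this process to $W_t$ still has its original law.

Between fires, $W_t$ shrinks deterministically, so the claim is preserved. Consider a fire at time $r$. The event that it burns a given set $A$ depends only on rings in $W_{r-}$ which occur by time $r$ on edges meeting $A$. That region is disjoint from $W_r$, so the claim is again preserved. ∎

**Lemma 3.3.** *For $t<1$, the density of vertices burnt by time $t$ tends to $0$ in probability.*

*Proof.* Each fire up to time $t$ lies within one component of the graph of all edges which have rung by time $t$. In that graph the component of a given vertex has mean size at most $1/(1-t)$. So components larger than $K$ have expected density at most $1/(K(1-t))$. W.h.p. there are $o(n)$ fires, and they burn $o(n)$ vertices in the other components. Let $K\to\infty$. ∎

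We will use four standard facts.

**(T1)** (Finner [14].) Let $Z_i\ge0$ be functions of a family of independent variables, each of which enters at most $r$ of the $Z_i$. Then $\mathbb E\prod Z_i\le\prod(\mathbb EZ_i^r)^{1/r}$.

**(T2)** Let edges be open independently with probabilities $p_e$, where $\sum p_e\le Tn$. Suppose that $Z$ changes by at most $\Lambda$ when one edge is switched. Then $|Z-\mathbb EZ|>\varepsilon n$ has probability at most $2e^{-cn}$, with $c=c(\varepsilon,\Lambda,T)$. This is Freedman's inequality [15] for the edge-exposure martingale, whose increments are at most $\Lambda$ and have conditional variances at most $\Lambda^2p_e$.

**(T3)** (Janson [16].) Let edges be open independently, and fix a family of paths. Let $\mu$ be the expected number of open paths in the family. Let $\bar\mu$ be the expected number of ordered pairs of open paths, possibly equal, which share an edge. Then no path is open with probability at most $\exp(-\mu^2/(2\bar\mu))$.

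**(T4)** Let $M$ be symmetric with $0\le M\le TP$ entrywise, and open edges independently with probabilities $1-e^{-M(u,v)}$. In the *$M$-branching process*, an individual of type $u$ has independently Poisson$(M(u,v))$ children of each type $v$. The exploration of a cluster can be coupled to agree with this process until a type is repeated. If both are stopped once $K$ vertices have been found, the coupling fails with probability $O(K^2T^2/D)$.

## 4. Equations for neighbourhood densities

In this section we derive closed equations for the ages in the neighbourhood of a vertex. These equations hold up to errors which disappear on averaging over neighbourhoods.

### 4.1. Negligible functions

All random functions on $V$ in this section are bounded by a deterministic constant, uniformly along the sequence of graphs and in any time parameters.

**Definition 4.1.** A random function $\xi$ is *negligible* if, for every $j\ge0$,
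$$\sup_{f_1,\dots,f_j\in[-1,1]^V}\big|\langle\xi,\,Pf_1\cdots Pf_j\rangle\big|\to0\quad\text{in }\mathbb P\text{-probability}.$$
We write $\xi\approx\xi'$ if $\xi-\xi'$ is negligible.

The definition has the following consequences.

- **(N1)** Negligibility is preserved by linear combinations and uniform approximation. By dominated convergence, it is preserved by integration over a bounded time interval.
- **(N2)** It is preserved by multiplication by $Pf$, for any bounded random $f$. By the power series, it is preserved by multiplication by $\exp(Pf)$.
- **(N3)** If $\xi\approx0$, then $\langle\xi\rangle\to0$ and $\|P\xi\|^2=\langle\xi,P(P\xi)\rangle\to0$ in probability.
- **(N4)** Suppose that $\xi_t+\int_0^tk(r,t)\xi_r\,dr\approx0$ for every $t\le T$, where $k(r,t)$ is a product of factors as in (N2). Then $\xi_t\approx0$ for every $t$, since the Neumann series of this Volterra equation converges uniformly.

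**Lemma 4.2.** *Suppose that for all deterministic $g\in[-1,1]^V$ and $\beta\in[0,1]$,*
$$\mathbb E_{\mathbb Q}\exp\big(\beta n\langle\xi,g\rangle\big)\le\exp(C\beta^2n).\tag{4.1}$$
*Then $\xi$ is negligible.*

*Proof.* Fix $j$ and $\varepsilon\in(0,1)$. Since $\operatorname{tr}P^2=n/D$, at most $n/(D\varepsilon^2)$ eigenvalues exceed $\varepsilon$ in absolute value. Each $Pf$ with $f\in[-1,1]^V$ is within distance $\varepsilon$ of the unit ball in the span of the corresponding eigenvectors. That ball has an $\varepsilon$-net of size at most $(3/\varepsilon)^{n/(D\varepsilon^2)}=e^{o(n)}$.

Truncate the elements of the net to $[-1,1]$ and take $j$-fold products. This gives a deterministic family of $e^{o(n)}$ functions $g\in[-1,1]^V$ such that every $Pf_1\cdots Pf_j$ is within $2j\varepsilon$ of one of them. By (4.1) and a union bound, $\max_g|\langle\xi,g\rangle|>\varepsilon$ has $\mathbb Q$-probability at most $e^{-cn}$ for large $n$. Apply Lemma 3.1 and let $\varepsilon\to0$. ∎

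**Corollary 4.3.** *Suppose that under $\mathbb Q$, conditionally on some $\sigma$-algebra, independent variables are attached to the vertices and edges. Suppose that $\xi(v)$ is a centred function of the variables attached to $v$ and its incident edges. Then $\xi$ is negligible.*

*Proof.* Inequality (4.1) follows from (T1) with $r=2$ and Hoeffding's lemma. ∎

### 4.2. Frozen percolation

Let $V_t$ be the set of alive vertices, and let $h_t=P1_{V_t}$.

**Proposition 4.4.** *For every $t\le T$,*
$$1_{V_t}\approx\exp\Big(th_t-\int_0^th_s\,ds\Big).$$

*Proof.* Let $X_t(v)$ be the indicator that $v$ is alive and isolated. Lemma 3.2 and Corollary 4.3 give $X_t\approx1_{V_t}e^{-th_t}$, since $\delta\to0$.

On the other hand, $\xi_t=X_t-1+\int_0^t(h_s+\lambda)X_s\,ds$ is a $\mathbb Q$-martingale at each vertex. The martingale $n\langle\xi_t,g\rangle$ is a compensated sum of jumps of size at most $2$, which occur at total rate at most $(1+\lambda)n$. So it satisfies (4.1), and $X_t+\int_0^th_sX_s\,ds\approx1$. The function $\exp(-\int_0^th_s\,ds)$ solves this equation exactly, so (N4) gives $X_t\approx\exp(-\int_0^th_s\,ds)$. Compare the two expressions for $X_t$ and multiply by $e^{th_t}$. ∎

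### 4.3. The forest fire model

Let $b_t=t-a_t$ be the time of the last burning. For $0\le s\le t$ define
$$A_t(s)=\{v:b_t(v)\le s\},\qquad h(s,t)=P1_{A_t(s)},\qquad\sigma(s,t)=\exp\Big(-\int_s^t(1-h(r,t))\,dr\Big).$$
At each vertex, let $x_t$ be the bounded solution of the Volterra equation
$$x_t+\int_0^t\sigma(r,t)h(r,t)x_r\,dr=1.$$
The kernel lies in $[0,1]$, so $|x_t|\le e^T$. Put
$$\rho(s,t)=\sigma(s,t)x_s+\int_0^s\sigma(r,t)h(r,t)x_r\,dr.\tag{4.2}$$
Then $\rho$ is a function of $h$ alone, and $\rho(t,t)=1$. Let $X_t(v)$ be the indicator that $v$ is isolated at time $t$.

**Proposition 4.5.** *For $0\le s\le t\le T$,*
$$1_{A_t(s)}\approx\sigma(s,t)X_s+\int_0^s\sigma(r,t)h(r,t)X_r\,dr\approx\rho(s,t).\tag{4.3}$$

*Proof.* A vertex belongs to $A_t(s)$ and is isolated at time $t$ exactly when it is isolated at time $s$ and sees no ring or strike during $(s,t]$. Corollary 4.3, conditionally on the past up to time $s$, gives
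$$1_{A_t(s)}X_t\approx e^{-(t-s)}X_s.$$

Next put $J(s)=\int_s^th(r,t)\,dr$. The row sum of $M_t$ at a vertex equals $J(b_t)$ there. So Lemma 3.2 and Corollary 4.3 give
$$1_{A_t(s)}X_t\approx Z_s,\qquad\text{where }Z_s=1_{\{b_t\le s\}}e^{-J(b_t)}.$$
Since $(e^J)'=-h\,e^J$, we have the pointwise identity
$$1_{\{b_t\le s\}}=e^{J(s)}Z_s+\int_0^se^{J(r)}h(r,t)Z_r\,dr.$$
Substituting $Z_r\approx e^{-(t-r)}X_r$ proves the first relation in (4.3). Its case $s=t$ and (N4) give $X_t\approx x_t$ for every $t$. This proves the second relation. ∎

## 5. The system is never supercritical

We measure supercriticality by
$$\Delta_t=\max_{f\in[0,1]^V}\big(\langle f,M_tf\rangle-\|f\|^2\big)\in[0,T].$$
It vanishes for $t\le1$. The aim of this section is the following result, which is the only place where (A) or (B) is needed.

**Proposition 5.1.** $\mathbb E\int_0^T\Delta_t\,dt\to0$.

### 5.1. Two lemmas about paths

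The first lemma says that a large set made of small pieces can be divided into two parts with many short walks between them.

**Lemma 5.2.** *Let $L\subseteq V$ have density at least $\zeta>0$. Suppose that $L$ is partitioned into pieces of size at most $\zeta^2/(4N(\gamma))$, and let $k=\lceil3/(\zeta\sqrt\gamma)\rceil$. Then the pieces can be divided into two classes, with unions $A$ and $B$, so that*
$$\langle1_A,P^j1_B\rangle\ge3^{-k}\zeta^2/8\quad\text{for some }1\le j\le k.$$

*Proof.* Assign the pieces to the classes by fair coins, and put $f=1_A-1_B$. Since $\Pi_\gamma$ is positive semidefinite, all its entries are at most $N(\gamma)$. Hence $\mathbb E\langle f,\Pi_\gamma f\rangle\le\zeta^2/4$. Fix an assignment which satisfies this bound.

Define the polynomial $Q$ by the normalised Fejér kernel,
$$Q(\cos u)=\Big(\frac{\sin(ku/2)}{k\sin(u/2)}\Big)^2.$$
Then $0\le Q\le1$ on $[-1,1]$, $Q(1)=1$, and $Q\le2/(k^2\gamma)\le\zeta^2/4$ on $[-1,1-\gamma]$. Also $Q$ is a convex combination of Chebyshev polynomials of degree less than $k$. By their three-term recurrence, the absolute values of the coefficients of $Q$ sum to at most $3^k$.

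Constants are eigenvectors of $P$ with eigenvalue $1$, so $\langle1_L,Q(P)1_L\rangle\ge\zeta^2$. On the other hand $\langle f,Q(P)f\rangle\le\zeta^2/2$. Subtracting gives $4\langle1_A,Q(P)1_B\rangle\ge\zeta^2/2$. Now expand $Q$ in powers and note that $\langle1_A,1_B\rangle=0$. ∎

The second lemma says that fires cannot block these walks. Call a self-avoiding path *old at time $t$* if all its interior vertices have age at least $1$.

**Lemma 5.3.**

1. *For fixed $k$ and $c>0$ there is $c'>0$ such that w.h.p. the following holds for all $t\in[1,T]$, $1\le j\le k$ and disjoint $A,B\subseteq V$. If $\langle1_A,P^j1_B\rangle\ge c$, there are at least $c'nD^j$ old paths of length $j$ from $A$ to $B$.*
2. *Let $G$ be a torus, and let $k=O(d^{0.95})$. There is a sequence $\chi=e^{-o(d)}$ such that w.h.p. the following holds for all $t,j,A,B$ as above. If $\langle1_A,P^j1_B\rangle\ge4^{-k}$, there are at least $\chi n$ disjoint old paths of length at most $3k$ from $A$ to $B$.*

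*Proof.* Let $I$ be the set of vertices which see no ring or strike during $[0,T]$. These vertices have age $t$ at time $t$, whatever the deletion rule. So it suffices to find paths with interior in $I$.

(1) By Corollary 4.3, $1_I\approx e^{-T}$. The number of walks of length $j$ from $A$ to $B$ with interior in $I$ is
$$nD^j\langle1_A,(P1_I)^{j-1}P1_B\rangle,$$
where $1_I$ acts by multiplication. Replace the factors $1_I$ by $e^{-T}$, one at a time. Each replacement changes the inner product by a term $\langle1_I-e^{-T},Pf\cdot Pg\rangle$ with $f,g\in[0,1]^V$. This tends to $0$ in probability, uniformly in $A$ and $B$. Finally, at most $k^2nD^{j-1}$ walks of length $j$ repeat a vertex.

(2) Let $\Sigma$ be the set of the $D$ unit steps. Call $x$ *good* if for all $a,s\in\Sigma$ there is $b\in\Sigma$ with
$$x+a+b,\quad x+b,\quad x+s+b\ \in I.$$
For fixed $a,s$, each of these $D$ events has probability at least $e^{-6T}$ once $\lambda\le1$. Each Poisson process enters at most six of them. By (T1), $x$ is bad with probability at most $D^2(1-e^{-6T})^{D/6}$. So w.h.p. the bad vertices have density at most $e^{-cd}$.

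Let $x_0,\dots,x_j$ be a walk through good vertices. Choosing $b_0,b_1,\dots$ successively, we obtain a walk
$$x_0,\ x_0+b_0,\ x_1+b_0,\ x_1+b_0+b_1,\ x_1+b_1,\ x_2+b_1,\ \dots,\ x_j+b_{j-1},\ x_j$$
of length $3j$ with interior in $I$. Erasing loops gives a path.

A stationary random walk of length $j$ goes from $A$ to $B$ through good vertices with probability at least $4^{-k}-(k+1)e^{-cd}=e^{-o(d)}$. Hence $ne^{-o(d)}$ vertices of $A$ start a suitable path. Balls of radius $6k$ have $e^{o(d)}$ vertices, so we can select $ne^{-o(d)}$ of these starting points at mutual distance more than $6k$. Their paths are disjoint. ∎

### 5.2. Proof of Proposition 5.1

Fix $\varepsilon\in(0,1)$ and $t\in[1,T]$, and put
$$\eta=\frac{\varepsilon}{6T},\qquad\zeta=\frac{\varepsilon^3}{256T}.$$
We work under $\mathbb Q$, conditionally on $\mathcal H_t$. Assume that $\Delta_t\ge\varepsilon$, and that the conclusions of Lemma 5.3 hold at time $t$ for the parameters chosen below. These assumptions are $\mathcal H_t$-measurable.

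By Lemma 3.2, for large $n$ the open graph contains the union of three independent *layers*. Their edge probabilities are $1-e^{-\beta M_t(u,v)}$ with $\beta=1-3\eta$, $\eta$ and $\eta$ respectively. In the second and third layers, an edge whose endpoints have age at least $\zeta$ is open with probability at least $p=\eta\zeta/(2D)$.

**Step 1: the first layer has many large clusters.** Put $M=(1-3\eta)M_t$. There is $f\in[0,1]^V$ with $\langle f,Mf\rangle-\|f\|^2\ge\varepsilon/2$. Let $\Gamma(x)=x+(1-x)\log(1-x)$, so that $0\le\Gamma(x)\le(x^2+x^3)/2$ on $[0,1]$. Let $g\in[0,1]^V$ maximise
$$\tfrac12\langle g,Mg\rangle-\langle\Gamma(g)\rangle.$$
The choice $\varepsilon f/4$ shows that the maximum is at least $\varepsilon^3/128$. The maximum is also at most $T\langle g\rangle/2$, so $\langle g\rangle\ge4\zeta$.

Since $\Gamma'(x)=-\log(1-x)$ and $Mg\ge0$, the first-order conditions give $g=1-e^{-Mg}$. By induction over generations, the $M$-branching process started from $v$ survives with probability at least $g(v)$.

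Let $K\ge2$ be a constant, to be chosen in Step 2. Let $L$ be the set of vertices of age at least $\zeta$ whose first-layer cluster has at least $K$ vertices. A vertex of age less than $\zeta$ is non-isolated with probability at most $\zeta$. So by (T4) the expected density of $L$ is at least $3\zeta-o(1)$. By (T2), its density is at least $\zeta$ except with probability $2e^{-cn}$. Condition on a first layer with this property.

**Step 2: the second layer merges them.** Take $\gamma$ from (A), or $\gamma=1/2$ in case (B). Put $S_1=\zeta^2/(16N(\gamma))$. Let $L_1$ be the set of vertices of $L$ whose cluster in the first two layers is larger than $S_1$.

Suppose that $L_1$ has density less than $\zeta/2$. Apply Lemma 5.2 to $L\setminus L_1$, partitioned according to these clusters. We obtain $A,B\subseteq L$ which no second-layer path joins, and which satisfy $\langle1_A,P^j1_B\rangle\ge c_1$ for some $j\le k$. Here $c_1$ and $k$ depend only on $\zeta$ and $\gamma$. The part in $L$ of each first-layer cluster lies in $A$, in $B$ or in neither. So there are at most $3^{n/K}$ possible pairs $(A,B)$.

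Fix such a pair with $\langle1_A,P^j1_B\rangle\ge c_1$. Lemma 5.3(1) supplies $c'nD^j$ old paths of length $j$ between $A$ and $B$. Thin the second layer so that their edges are open with probability exactly $p$, and apply (T3). We have $\mu\ge cn$. Two paths sharing an edge form a connected subgraph with $i\le2k$ edges. There are at most $i!\,nD^i$ such subgraphs, each arising from a bounded number of pairs, so $\bar\mu\le Cn$.

Thus no path is open with probability at most $e^{-c_2n}$, where $c_2$ does not depend on $K$. Choose $K>2\log3/c_2$. By the union bound, $L_1$ has density at least $\zeta/2$ except with probability $e^{-c_2n/2}$. In case (A) we have $S_1\ge S$ for large $n$, and we pass to Step 4.

**Step 3: the third layer, in case (B).** A uniformly chosen eigenvalue of the torus is distributed as
$$\frac1d\sum_{i=1}^d\cos(2\pi J_i/\ell),\tag{5.1}$$
where the $J_i$ are independent and uniform modulo $\ell$. Hoeffding's inequality gives $N(1/2)\le e^{-d/8}$, so $S_1\ge ce^{d/8}$.

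Condition on the first two layers, with $L_1$ of density at least $\zeta/2$. Put $S_2=\zeta^2/(64N(d^{-1.9}))$, which exceeds $S$ for large $n$. Suppose that fewer than $\zeta n/4$ vertices of $L_1$ end up in clusters larger than $S_2$. Apply Lemma 5.2 with $\gamma=d^{-1.9}$ to the remaining vertices of $L_1$. We obtain a pair $(A,B)$, out of at most $3^{n/S_1}$ possibilities, which no third-layer path joins. For large $d$ it satisfies $\langle1_A,P^j1_B\rangle\ge4^{-k}$ for some $j\le k$, where now $k=\lceil12d^{0.95}/\zeta\rceil$.

By Lemma 5.3(2), the probability that such a pair exists is at most
$$3^{n/S_1}\big(1-p^{3k}\big)^{\chi n}\le\exp(-ne^{-o(d)}).$$

**Step 4: conclusion.** Consider the event that $\Delta_t\ge\varepsilon$, the conclusions of Lemma 5.3 hold at time $t$, and the vertices in clusters larger than $S$ have density less than $\zeta/4$. By Steps 1–3 and Lemma 3.1, its $\mathbb P$-probability tends to $0$. Lemma 5.3 and hypothesis 2 of Theorem 2.4 now give $\int_1^T\mathbb P(\Delta_t\ge\varepsilon)\,dt\to0$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

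## 6. Stability of the critical solution

In this section we combine Sections 4 and 5. For frozen percolation, let $\pi_t$ be the law which gives mass $m(t)$ to $t$ and the remaining mass to $0$. For the forest fire model, $\pi_t$ is as in Proposition 1.3.

**Proposition 6.1.** *In both models, for every $t\in(0,T)$,*
$$\int_0^t\big\|P1_{\{a_t\ge r\}}-\pi_t[r,t]\big\|^2dr\to0\quad\text{in probability}.$$

We first show how this implies the main theorem.

*Proof of Theorem 2.4.* Let $\tau$ be a finite rooted tree, and let $\tau_1,\dots,\tau_j$ be the subtrees of the children of its root. The $M_t$-branching process started from $v$ has shape $\tau$ with probability $p_\tau(v)$, where
$$p_\tau=c_\tau\,e^{-M_t1}\prod_{i=1}^jM_tp_{\tau_i}$$
and $c_\tau$ is a symmetry factor. For $\mathcal T^{\pi_t}$ with root of age $a$, the corresponding probability $p^*_\tau(a)$ satisfies the same recursion, with $M_t$ replaced by the operator
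$$M^*f(a)=\int(a\wedge a')f(a')\,\pi_t(da').$$
In particular, $p^*_\tau$ is Lipschitz.

For any Lipschitz $f$,
$$M_t(f\circ a_t)(v)=\int_0^{a_t(v)}\Big(f(r)P1_{\{a_t\ge r\}}(v)+\int_r^tf'(s)P1_{\{a_t\ge s\}}(v)\,ds\Big)dr.$$
So Proposition 6.1 gives $\|M_t(f\circ a_t)-(M^*f)\circ a_t\|\to0$ in probability, and similarly $\langle f\circ a_t\rangle\to\int f\,d\pi_t$. By induction on $\tau$, $\|p_\tau-p_\tau^*\circ a_t\|\to0$. Hence $\langle p_\tau\rangle\to\mathbb P(\mathcal T^{\pi_t}\cong\tau)$ in probability.

By Lemma 3.2, (T4) and (T2), the density of vertices with cluster isomorphic to $\tau$ is within any fixed $\varepsilon$ of $\langle p_\tau\rangle$, except with $\mathbb Q$-probability $2e^{-cn}$. Lemma 3.1 transfers this to $\mathbb P$, which settles the forest fire model.

For frozen percolation, we subtract the dead vertices, whose density tends to $1-m(t)$. Given that its root has age $t$, the tree $\mathcal T^{\pi_t}$ is $\mathrm{PGW}(t\wedge1)$. ∎

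In the rest of this section, $o(1)$ denotes a uniformly bounded random function of $t$ which tends to $0$ in $L^1(\mathbb P\otimes dt)$. If $Y\ge0$ is bounded and $Y(t)\le C\int_0^tY+o(1)$, then Gronwall's inequality applied to $\int_0^tY$ gives $Y=o(1)$. We write $F(x)=e^x-1-x$, which is comparable to $x^2$ on bounded intervals.

### 6.1. Proof of Proposition 6.1 for frozen percolation

Lemma 3.3 covers $t<1$. For $t\ge1$ put
$$y_t=th_t-1,\qquad z_t=\int_0^th_s\,ds-1-\log t=z_1+\int_1^t\frac{y_s}{s}\,ds.$$
By Lemma 3.3, $\|z_1\|\to0$ in probability. Proposition 4.4 reads $t1_{V_t}\approx e^{y_t-z_t}$. Averaging, and using $\langle t1_{V_t}\rangle=1+\langle y_t\rangle$, we get
$$\langle F(y_t-z_t)\rangle=\langle z_t\rangle+o(1)=\int_1^t\frac{\langle y_s\rangle}{s}\,ds+o(1).\tag{6.1}$$

Taking $f=1_{V_t}$ in the definition of $\Delta_t$ gives $\langle1_{V_t},y_t\rangle\le\Delta_t$. By Proposition 5.1, therefore, $\langle e^{y_t-z_t},y_t\rangle\le o(1)$. With $Y(t)=\|y_t\|^2+\|z_t\|^2$, this yields
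$$\langle y_t\rangle\le\langle1-e^{y_t-z_t},y_t\rangle+o(1)\le CY(t)+o(1).$$
Now (6.1) gives $\|y_t-z_t\|^2\le C\int_1^tY+o(1)$. The definition of $z_t$ gives the same bound for $\|z_t\|^2$. Hence $Y=o(1)$.

Since $h_t$ is non-increasing in $t$ and $m$ is continuous, it follows that $\|h_t-m(t)\|\to0$ in probability for every $t<T$. ∎

### 6.2. Proof of Proposition 6.1 for the forest fire model

Define the mean-field counterparts of $h$ and $\sigma$ by
$$h^*(s,t)=\pi_t[t-s,t],\qquad\sigma^*(s,t)=\exp\Big(-\int_s^t(1-h^*(r,t))\,dr\Big).$$
We often omit the argument $t$, and then a prime denotes differentiation in $s$. Thus $\sigma'=(1-h)\sigma$. If $\Phi_s=x_s+\int_0^sx_r\,dr$, integration by parts gives
$$\sigma(s)x_s+\int_0^s\sigma hx\,dr=\sigma(s)\Phi_s-\int_0^s\sigma'\Phi\,dr.\tag{6.2}$$
The same identity holds for $\sigma^*$, $h^*$ and $v_1$. By Proposition 1.3(1), the counterpart of $\Phi$ is $\Phi^*_s=1+\int_0^s\varphi$.

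**Lemma 6.2.** *For $0\le s\le t$, we have $h^*(s)=\sigma^*(0)+\int_0^s\sigma^*\varphi\,dr$.*

*Proof.* Apply the first relation in (4.3) to $K_n$ with linear deletion and $1/n\ll\lambda\ll1$. Changing the ring rate from $1/(n-1)$ to $1/n$ alters the probabilities in its proof by $O(1/n)$, which is harmless. On $K_n$, the function $h$ is constant over $V$ up to $O(1/n)$. Averaging over $V$ and using Proposition 1.3(1),(2), we obtain
$$h^*(s)=\sigma^*(s)v_1(s)+\int_0^s\sigma^*h^*v_1\,dr$$
for almost every $s$ and for $s=t$. By right-continuity this holds for all $s$. Now use (6.2) and integrate by parts. ∎

Let $\nu$ be the law on $[0,t]$ with distribution function $h^*(\cdot,t)$. By Lemma 6.2, it consists of an atom at $0$ and a density bounded uniformly in $t\le T$. In particular, $\sigma^*$ and $(\sigma^*)'$ are uniformly Lipschitz in $s$.

Put
$$y=h-h^*,\qquad w(s)=\int_s^ty(r)\,dr,\qquad\psi_s=\Phi_s-\Phi^*_s,$$
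so that $\sigma=\sigma^*e^w$. Note that $\psi_s$ does not depend on $t$. From (4.2), (6.2) and Lemma 6.2,
$$\rho(s)-h^*(s)=\int_{[0,s]}(e^w-1)\,d\nu+\sigma(s)\psi_s-\int_0^s\sigma'\psi\,dr.\tag{6.3}$$
The left side vanishes at $s=t$. Proposition 4.5 and (N3) give
$$\int_0^t\|y-P(\rho-h^*)\|^2ds=o(1).\tag{6.4}$$

We will control the quantities
$$U(t)=\int_0^t\|y(s,t)\|^2ds,\qquad R(t)=\int_0^t\|\psi_s\|^2ds,\qquad\Psi(t)=-\int_0^t\langle\psi_s\rangle\,ds,$$
through
$$Y(t)=U(t)+R(t)+\sup_{s\le t}|\Psi(s)|.$$
We have $\|w(s)\|^2\le TU$ and $|\sigma-\sigma^*|+|\sigma'-(\sigma^*)'|\le C(|w|+|y|)$. Hence
$$\int_0^t\big\langle|\sigma-\sigma^*|+|\sigma'-(\sigma^*)'|,\ |\psi_s|\big\rangle\,ds\le C\sqrt{UR}.\tag{6.5}$$
Equation (6.3) gives
$$\int_0^t\|\rho-h^*\|^2ds\le C\Big(\int\|w\|\,d\nu\Big)^2+CR\le C(U+R).\tag{6.6}$$
Its case $s=t$ gives $\|\psi_t\|^2\le C(U+R)$, and so
$$R(t)\le C\int_0^t(U+R).\tag{6.7}$$
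On $[0,1)$ we have $h^*=1$, so $U=o(1)$ there by Lemma 3.3. Then (6.7) shows that $Y=o(1)$ on $[0,1)$, and that $\Psi(1)\to0$ in probability.

From now on let $t\in[1,T]$. Write $\theta(b)=\theta_t(t-b)$ for the eigenfunction of Proposition 1.3(4), and put $q(s)=\int_{[0,s]}\theta\,d\nu$. The eigenvalue equation becomes
$$\theta(s)=\int(t-s\vee b)\,\theta(b)\,\nu(db)=\int_s^tq(r)\,dr.\tag{6.8}$$
Thus $0\le q\le1$, $q(t)=1$, $0\le\theta\le T$, and $\int\theta^2d\nu=\int_0^tq^2ds$. Both $\theta$ and $q$ are Lipschitz, uniformly in $t$. Consequently $q\ge1/2$ on $[t-\varepsilon_0,t]$ for some $\varepsilon_0=\varepsilon_0(T)\in(0,1)$, and $\int_0^t\theta q^2ds\ge c$.

The analogue of the left side of (6.1) is
$$H(t)=\int\theta\,\langle F(w)\rangle\,d\nu.$$

**Step 1: $H$ controls $U$.** For $\varepsilon\le\varepsilon_0$ we have $\theta\ge\varepsilon/2$ on $[0,t-\varepsilon]$, while $\nu(t-\varepsilon,t]\le C\varepsilon$. Hence
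$$\int\|w\|\,d\nu\le C\sqrt{H/\varepsilon}+C\varepsilon\sqrt U.$$
Insert this into (6.6), use (6.4), and fix $\varepsilon$ small. This gives
$$U\le C(H+R)+o(1).\tag{6.9}$$

**Step 2: testing against the eigenfunction.** Multiply (6.3) by $q(s)$, average over $V$ and integrate over $s\in[0,t]$. By (6.4), the left side is
$$\int_0^tq\langle y\rangle\,ds+o(1)=\int\theta\langle w\rangle\,d\nu+o(1).$$
This cancels the linear part of the first term on the right, which is $\int\theta\langle e^w-1\rangle\,d\nu$. What remains is
$$H+\int_0^t\big\langle(q\sigma-\theta\sigma')\psi_s\big\rangle\,ds=o(1).$$
Replace $\sigma$ by $\sigma^*$ using (6.5). The function $q\sigma^*-\theta(\sigma^*)'$ is uniformly Lipschitz and equals $1$ at $s=t$. Integration by parts therefore gives
$$H\le\Psi(t)+C\int_0^tY+C\sqrt{UR}+o(1).$$
Combine this with (6.9), absorb $\sqrt{UR}$ by Young's inequality, and use (6.7). For some constant $C_1>0$,
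$$U(t)\le C_1\Psi(t)+C\int_0^tY+o(1).\tag{6.10}$$

**Step 3: the absence of supercriticality.** Let $f(v)=\theta(b_t(v))$, so that $f/T\in[0,1]^V$. For a function $g$ of $s$, write $\mathcal Lg(s)=\theta(s)g(s)+\int_0^sqg\,dr$. By (6.8),
$$f\,1_{A_t(s)}=\mathcal L1_{A_t(\cdot)}(s),\qquad\mathcal Lh^*=q,\qquad f^2=2\int_0^t\theta q\,1_{A_t(s)}\,ds.$$
Also $a_t(u)\wedge a_t(v)=\int_0^t1_{A_t(s)}(u)1_{A_t(s)}(v)\,ds$. So Proposition 4.5 gives
$$\langle f,M_tf\rangle=\int_0^t\big\langle q+\mathcal L(\rho-h^*),\ q+\mathcal Ly\big\rangle\,ds+o(1).$$
Expand this using (6.4), (6.6) and the identity $\int_0^tq\,\mathcal Lg\,ds=2\int_0^t\theta qg\,ds$. We obtain
$$\langle f,M_tf\rangle=\int_0^tq^2ds+4\int_0^t\theta q\langle y\rangle\,ds+O(Y)+o(1).$$
On the other hand,
$$\|f\|^2=\int\theta^2d\nu+2\int_0^t\theta q\langle y\rangle\,ds.$$
The difference is at most $T^2\Delta_t$. By Proposition 5.1,
$$\int_0^t\theta q\langle y\rangle\,ds\le CY+o(1).\tag{6.11}$$

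**Step 4: an upper bound on $\Psi$.** Put $\bar w(s)=\langle w(s)\rangle$ and $\kappa=\int\bar w\,d\nu$. Average (6.3) over $V$ and integrate from $s$ to $t$. The terms containing $\psi$ are $O(Y)$, by (6.5) and integration by parts. So is the contribution of $F(w)$. Using (6.4), we obtain, uniformly in $s$,
$$\bar w(s)=\int(t-s\vee b)\,\bar w(b)\,\nu(db)+O(Y)+o(1).$$
Subtract $\kappa$ times (6.8). Since $t-s\vee b=(t-s)-(b-s)_+$ and $\int(\bar w-\kappa\theta)\,d\nu=0$, it follows that
$$|\bar w-\kappa\theta|(s)\le C\int_s^t|\bar w-\kappa\theta|\,db+CY+o(1).$$
Gronwall's inequality, backwards in $s$, gives $\sup_s|\bar w-\kappa\theta|\le CY+o(1)$.

Now $\langle y\rangle=-\bar w'$, $\theta'=-q$, and $\theta q$ is uniformly Lipschitz. Integrating the remainder by parts, we get
$$\int_0^t\theta q\langle y\rangle\,ds=\kappa\int_0^t\theta q^2ds+O(Y)+o(1).$$
Hence (6.11) implies $\kappa\le CY+o(1)$.

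Finally, averaging (6.3) at $s=t$ gives $-\langle\psi_t\rangle=\kappa+O(Y)$. Integrating from time $1$,
$$\Psi(t)\le C\int_0^tY+o(1).\tag{6.12}$$

**Step 5: conclusion.** Since $U\ge0$, inequality (6.10) bounds $\Psi$ from below. Together, (6.7), (6.10) and (6.12) give
$$U(t)+R(t)+|\Psi(t)|\le C\int_0^tY+o(1)$$
on $[0,T]$. The function $\Psi$ is uniformly Lipschitz. Averaging this bound over short time intervals therefore gives the same bound for $\sup_{s\le t}|\Psi(s)|$. Thus $Y(t)\le C\int_0^tY+o(1)$, and so $Y=o(1)$.

For fixed $s>0$, $h(s,t)$ is non-increasing in $t$. By Proposition 1.3(2) and Lemma 6.2, $h^*(s,t)$ is continuous in $t>s$. So $U=o(1)$ implies that $U(t)\to0$ in probability for every $t<T$. This is the assertion of Proposition 6.1. ∎

## 7. Applications

In this section we prove Theorem 2.5 by checking the hypotheses of Theorem 2.4, for arbitrary $T>1$.

### 7.1. Spectral estimates

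In case (a), $N(\gamma)=1/n$ for small fixed $\gamma$. In case (d),
$$N(1/2)\le4\max_vP^2(v,v)=4/D.$$
In both cases $S\,N(\gamma)\to0$ for a fixed $\gamma$.

Case (b) is contained in (c), since $2^d\le d^{d/3}$ for $d\ge8$. In case (c) put $\gamma=d^{-1.9}$. We use (5.1) and the inequality $1-\cos(2\pi x)\ge8x^2$ for $|x|\le1/2$.

- If $\ell\le d^{0.4}$, the spectral gap is at least $8/(d\ell^2)>\gamma$. So $N(\gamma)=1/n$.
- If $\ell>d^{0.4}$, an eigenvalue in $[1-\gamma,1]$ must have $1-\cos(2\pi J_i/\ell)\le10\gamma$ for at least $0.9d$ indices $i$. For each $i$ this has probability at most $1/\ell+3\sqrt\gamma\le4d^{-0.4}$. So for large $d$,
$$N(\gamma)\le2^d(4d^{-0.4})^{0.9d}=o(d^{-d/3}).$$

In either case $S\,N(d^{-1.9})\to0$.

### 7.2. Linear deletion

Each burning of a vertex $v$ can be charged to a strike at $v$, or to a ring at $v$ since its previous burning. So the expected number of vertex burnings in $[0,T]$ is at most $(1+\lambda)Tn$.

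Under linear deletion, vertices burn at total rate $\lambda\sum_{\mathcal C}|\mathcal C|^2$, where the sum is over clusters, excluding dead vertices. For any $S'\ge1$, the expected time integral of the density of vertices in clusters larger than $S'$ is therefore at most $(1+\lambda)T/(\lambda S')$.

Take $\gamma$ as in Section 7.1 and $S'=\sqrt{S/N(\gamma)}$. Then $\lambda S'\to\infty$ and $S'N(\gamma)\to0$. There are no incendiary rings, so Theorem 2.4 applies with $S'$ in place of $S$.

### 7.3. Threshold deletion

No cluster is larger than $S$, so hypothesis 2 holds. Each incendiary ring burns at least $S$ vertices. By the charging argument above, w.h.p. there are at most $2Tn$ vertex burnings. So hypothesis 1 holds with $\delta=2T/S$.

In cases (a) and (d), condition (A) holds. In case (c), we may assume by passing to subsequences that either $S\le e^{d/10}$ throughout or $S>e^{d/10}$ throughout. In the first situation (A) holds, because $N(1/2)\le e^{-d/8}$. In the second, $\delta\le e^{-d/20}$ for large $d$, so (B) holds. This completes the proof of Theorem 2.5. ∎

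## References

[1] D. Ahlberg, H. Duminil-Copin, G. Kozma and V. Sidoravicius. Seven-dimensional forest fires. *Ann. Inst. H. Poincaré Probab. Statist.* 51, 2015.

[2] M. Ajtai, J. Komlós and E. Szemerédi. Largest random component of a $k$-cube. *Combinatorica* 2, 1982.

[3] D. Aldous. The percolation process on a tree where infinite clusters are frozen. *Math. Proc. Cambridge Philos. Soc.* 128, 2000.

[4] N. Alon, I. Benjamini and A. Stacey. Percolation on finite graphs and isoperimetric inequalities. *Ann. Probab.* 32, 2004.

[5] N. Alon and V. Milman. $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators. *J. Combin. Theory Ser. B* 38, 1985.

[6] A. Basak and S. Mukherjee. Universality of the mean-field for the Potts model. *Probab. Theory Related Fields* 168, 2017.

[7] J. van den Berg, D. Kiss and P. Nolin. A percolation process on the binary tree where large finite clusters are frozen. *Electron. Commun. Probab.* 17, 2012.

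[8] J. van den Berg, D. Kiss and P. Nolin. Two-dimensional volume-frozen percolation: deconcentration and prevalence of mesoscopic clusters. *Ann. Sci. Éc. Norm. Supér.* 51, 2018.

[9] S. Chatterjee and A. Dembo. Nonlinear large deviations. *Adv. Math.* 299, 2016.

[10] F. Chung, V. Faber and T. Manteuffel. An upper bound on the diameter of a graph from eigenvalues associated with its Laplacian. *SIAM J. Discrete Math.* 7, 1994.

[11] E. Crane, B. Ráth and D. Yeo. Age evolution in the mean field forest fire model via multitype branching processes. *Ann. Probab.* 49, 2021. arXiv:1811.07981.

[12] C. Dafermos. The second law of thermodynamics and stability. *Arch. Rational Mech. Anal.* 70, 1979.

[13] B. Drossel and F. Schwabl. Self-organized critical forest-fire model. *Phys. Rev. Lett.* 69, 1992.

[14] H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20, 1992.

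[15] D. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3, 1975.

[16] S. Janson. Poisson approximation for large deviations. *Random Structures Algorithms* 1, 1990.

[17] D. Kiss, I. Manolescu and V. Sidoravicius. Planar lattices do not recover from forest fires. *Ann. Probab.* 43, 2015.

[18] J. B. Martin and B. Ráth. Rigid representations of the multiplicative coalescent with linear deletion. *Electron. J. Probab.* 22, 2017. arXiv:1610.00891.

[19] M. Merle and R. Normand. Self-organized criticality in a discrete model for Smoluchowski's equation. arXiv:1410.8338, 2014.

[20] B. Ráth. Mean field frozen percolation. *J. Stat. Phys.* 137, 2009.

[21] B. Ráth, M. Szőke and D. Yeo. The window process of slightly subcritical frozen percolation. arXiv:2610.37320, 2026.

[22] B. Ráth and B. Tóth. Erdős–Rényi random graphs + forest fires = self-organized criticality. *Electron. J. Probab.* 14, 2009.

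[23] D. Yeo. Frozen percolation on inhomogeneous random graphs. Preprint, 2018.
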